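\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\im}{im}
\newcommand{\seck}[1]{\mathscr{S}_{\pi_1(#1/k)}}
\newcommand{\Cval}[1]{C^{\mathrm{val}}_{#1}}
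\newcommand{\Oc}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Zhat}{\widehat{\mathbb{Z}}}

\begin{document}

\title[Cuspidal sections, valuations, and hyperbolic polycurves]{Cuspidal sections, valuations, and the section conjecture for hyperbolic polycurves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carlson and Corwin attach a set of cuspidal sections to a normal crossings compactification of a smooth variety, and show that its closure is intrinsic. We show that for simple normal crossings compactifications the set itself is intrinsic, and we describe it by valuations. We extend their theorem to toroidal compactifications and determine the fields over which it holds without the closure. Over $p$-adic and finitely generated fields, we prove that the section conjecture for curves holds if and only if the cuspidal sections of every hyperbolic polycurve are exactly the sections that do not come from rational points. The main step is a fixed point theorem for Galois actions on covers of stable curves.
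\end{abstract}

\maketitle

\section{Introduction}

Grothendieck's \emph{section conjecture} \cite{Gro83} predicts that, for a hyperbolic curve $U$ over a finitely generated field $k$ of characteristic zero, each section of $\pi_1(U)\to G_k$ is accounted for by a rational point, either on $U$ or at infinity. Sections of the second kind are called \emph{cuspidal}. In higher dimension the points at infinity depend on a compactification $U\subset X$. Carlson and Corwin \cite{CC} consider the set
\[
C_{U,X}=\bigcup_{y\in (X\smallsetminus U)(k)}\im\bigl(\seck{U_{(y)}}\to\seck{U}\bigr),
\]
where $\seck{U}$ is the space of conjugacy classes of sections and $U_{(y)}$ is the preimage of $U$ in the henselization of $X$ at $y$. Their main theorem \cite[Theorem A]{CC} says that all normal crossings compactifications give sets with the same closure $C_U$.

In this paper we strengthen that theorem. We remove the closure, we allow singular compactifications, and for hyperbolic polycurves we identify $C_U$, given the section conjecture for curves. The precise statements follow.

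\begin{thmABC}[Theorems \ref{thm:snc} and \ref{thm:toroidal}]\label{A}
Let $U$ be a smooth variety over a field $k$ of characteristic zero.
\begin{enumerate}
\item The set $C_{U,X}$ is the same for all simple normal crossings compactifications $X$. This set $\Cval{U}$ consists of the sections with image in a decomposition group of a valuation of $k(U)/k$ that has residue field $k$ and no center on $U$.
\item For every toroidal compactification $X$ we have $\Cval{U}\subset C_{U,X}\subset\overline{\Cval{U}}=C_U$.
\end{enumerate}
\end{thmABC}

If Galois permutes the branches of the boundary, the first inclusion in (2) can be strict. Whether this happens is a property of the field. Write $\widehat{L^\times}=\varprojlim_n L^\times/L^{\times n}$.

\begin{thmABC}[Theorem \ref{thm:closure}]\label{B}
Let $k$ be a field of characteristic zero.
\begin{enumerate}
\item The set $C_{U,X}$ is independent of the normal crossings compactification $X$ for every smooth $U/k$ if and only if $\widehat{L^\times}=L^\times\cdot\widehat{k^\times}$ for every finite extension $L/k$. In that case $C_{U,X}=\Cval{U}$ for every toroidal $X$.
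\item If $k$ is $p$-adic, then $C_{U,X}=C_U$ for every smooth $U$ and every toroidal $X$.
\item If $k$ is finitely generated, there are a hyperbolic polycurve $U$ of dimension two and a normal crossings compactification $X$ with $C_{U,X}\neq\Cval{U}$.
\end{enumerate}
\end{thmABC}

Even with closures, independence fails for smooth compactifications with arbitrary boundary, and it fails in positive characteristic (\S\ref{sec:examples}).

A hyperbolic polycurve $U$ carries a second set $C_{U,f}$ of cuspidal sections, defined inductively from its fibrations; see \cite[\S4]{CC} and, for the origin of the idea, \cite{CS}. The inclusion $C_U\subset\overline{C_{U,f}}$ is \cite[Proposition C]{CC}. The reverse inclusion is harder, because $C_{U,f}$ contains by definition \emph{every} section above a cuspidal section of the base. Nothing in the definition attaches such a section to a point at infinity.

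\begin{thmABC}[Theorem \ref{thm:polycurves}]\label{C}
Let $k$ be a $p$-adic field or a finitely generated field of characteristic zero. The following are equivalent.
\begin{enumerate}
\item The section conjecture holds for hyperbolic curves over $k$.
\item For every hyperbolic polycurve $U/k$, the map $U(k)\amalg C_U\to\seck{U}$ is bijective.
\item $C_U=C_{U,f}$ for every hyperbolic polycurve $U/k$ and every parameterization $f$.
\item $C_U=\overline{C_{U,f}}$ for all such $U$ and $f$.
\end{enumerate}
\end{thmABC}

We do not prove (1), which is open over number fields. Over $p$-adic fields it follows from the main theorem of the preprint \cite{OAI}. Granting that theorem, every section of a $p$-adic hyperbolic polycurve comes from a rational point of any given toroidal compactification (Corollary \ref{cor:padic}). No other result below depends on \cite{OAI}.

Above a cuspidal section of the base, the fibers degenerate to a stable curve. To apply the section conjecture, one has to confine the section to one component or one node. This is done by the following unconditional result.

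\begin{thmABC}[Theorem \ref{thm:fixed}]\label{D}
Let $k$ be a $p$-adic field or a finitely generated field of characteristic zero, and let $C$ be a stable marked curve over $k^s$. Every Galois action of $G_k$ on the universal admissible cover of $C$ stabilizes a component or a node.
\end{thmABC}

Several of our arguments adapt earlier ones. The density argument for Theorem \ref{A}(2) extends \cite[Lemma 3.11]{CC} from quasi-trivial tori to all tori. Valuations and $p$-adically closed fields were used for birational sections by Koenigsmann \cite{Koe05} and Stix \cite{Sti13b}. The closest relatives of Theorem \ref{D} are the fixed point theorems of Pop--Stix \cite{PS17} and Hoshi--Mochizuki \cite{HM}, and we follow their plan of showing that an inertia group has a small, nonempty fixed locus. In those works the acting group contains the inertia group of the degeneration itself. Here the degeneration is in equal characteristic zero and its inertia group is absent. We use $p$-adic inertia instead, after moving cusps apart by a $p$-cover, in the spirit of Tamagawa's resolution of nonsingularities \cite{Tam04}.

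\subsection{Notation and Conventions}
Except in Example \ref{ex:charp}, $k$ is a field of characteristic zero, with algebraic closure $k^s$ and Galois group $G_k$. A \emph{$p$-adic field} is a finite extension of $\bQ_p$. Varieties are separated, reduced and geometrically connected. We abbreviate simple normal crossings (normal crossings with smooth irreducible components) to \emph{snc}.

For a geometrically connected noetherian $k$-scheme $Z$, put $Z^s=Z\otimes_kk^s$. Let $\seck{Z}$ be the set of $\pi_1(Z^s)$-conjugacy classes of sections of $\pi_1(Z)\to G_k$, and let $\kappa\colon Z(k)\to\seck{Z}$ be the Kummer map. A \emph{neighborhood} of a section $s$ is the finite \'etale cover $Z'\to Z$ given by an open subgroup containing $s(G_k)$. The images of the sets $\seck{Z'}$ form a basis of open sets at $s$ \cite[\S4.2]{Sti13a}. For a variety, $\pi_1(Z^s)$ is finitely generated, so $s$ has a cofinal sequence of neighborhoods. Their fundamental groups intersect in $s(G_k)$.

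\section{Background on Curves and Polycurves}

\subsection{Curves}
Let $Y/k$ be a hyperbolic curve, and let $\widetilde X$ be the normalization of its smooth compactification in the universal cover of $Y$. A section $s$ is rational or cuspidal exactly when $s(G_k)$ fixes a closed point of $\widetilde X$. We say that \emph{the section conjecture holds over $k$} if this is so for all $Y$ and $s$. The next lemma is standard; see \cite{Sti13a}.

\begin{lemma}\label{lem:curves}
Let $k$ be $p$-adic or finitely generated, and let $s$ be a section of $Y$.
\begin{enumerate}
\item The group $s(G_k)$ fixes at most one closed point of $\widetilde X$.
\item It fixes one if the smooth compactification of every neighborhood of $s$ has a rational point.
\end{enumerate}
\end{lemma}

\begin{proof}
Cofinally, these compactifications have genus at least two. Two fixed points would give distinct rational points $a,b$ on one of them with the same section. By Kummer theory, $a-b$ would be divisible by every integer in the group of rational points of the Jacobian. That group is profinite or finitely generated, a contradiction. For (2), the sets of rational points are nonempty and compact (finite, by Faltings, if $k$ is finitely generated). So their inverse limit is nonempty.
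\end{proof}

By (2), over these fields the conjecture for proper curves implies the conjecture for all hyperbolic curves.

\subsection{Polycurves}
A \emph{relative hyperbolic curve} $Y\to W$ is the complement of a finite \'etale divisor in a smooth proper curve, with geometrically connected hyperbolic fibers. If $W$ is a connected, normal, separated noetherian $k$-scheme, then the sequence
\[
1\to\pi_1(Y_{\overline w})\to\pi_1(Y)\to\pi_1(W)\to1
\]
is exact \cite[Proposition 2.4(i)]{Hos14}. Thus, for a relative hyperbolic curve $U\to S$ and a map $W\to S$ between such bases,
\begin{equation}\label{eq:cartesian}
\pi_1(U\times_SW)=\pi_1(U)\times_{\pi_1(S)}\pi_1(W).
\end{equation}

A \emph{hyperbolic polycurve} is a variety $U$ admitting a \emph{parameterization} $f$, that is, a chain $U\to S\to\cdots\to\Spec k$ of relative hyperbolic curves. The set $C_{U,f}$ is empty in dimension zero. In general it consists of the sections that project into $C_{S,f}$, together with the images of the cuspidal sections of the fibers $U_b$ for $b\in S(k)$. Lemma \ref{lem:curves}(1) verifies the injectivity hypothesis of \cite[Proposition 4.9]{CC}, which then gives the following.

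\begin{proposition}[Carlson--Corwin]\label{prop:CC}
Let $k$ be $p$-adic or finitely generated, and let $U/k$ be a hyperbolic polycurve. Then $U(k)\amalg C_{U,f}\to\seck{U}$ is injective. It is bijective if the section conjecture holds over $k$.
\end{proposition}

\section{Independence of the Compactification}

Throughout this section $U$ is a smooth variety over $k$.

\subsection{Valuative Cuspidal Sections}

\begin{definition}
A \emph{test field} is an extension $F/k$ with a henselian valuation that is trivial on $k$ and has residue field $k$. A point $x\in U(F)$ is \emph{at infinity} if it does not extend to the valuation ring $\Oc_F$. We let $\Cval{U}$ be the union of the sets $x_*\seck{F}$, over all test fields $F$ and all $x\in U(F)$ at infinity.
\end{definition}

\begin{remark}\label{rem:test}
The fixed field $F'$ of a section $\sigma$ of $G_F\to G_k$ is again a test field, and $G_{F'}=G_k$. If $x_*\sigma$ lifts to a finite \'etale cover $U'\to U$, then $x$ lifts to $U'(F')$.
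\end{remark}

\begin{lemma}\label{lem:minimal}
For every normal compactification $X$ of $U$ we have $\Cval{U}\subset C_{U,X}$.
\end{lemma}

\begin{proof}
A point $x\in U(F)$ at infinity extends to $\Spec\Oc_F\to X$, and the closed point maps to some $y\in(X\smallsetminus U)(k)$. Since $\Oc_F$ is henselian, $x$ factors through $U_{(y)}$.
\end{proof}

\begin{theorem}\label{thm:snc}
Let $X$ be an snc compactification of $U$ and let $s\in\seck{U}$. The following are equivalent.
\begin{enumerate}
\item $s\in C_{U,X}$.
\item $s\in\Cval{U}$.
\item The image of $s$ lies in a decomposition group of a valuation of $k(U)/k$ with residue field $k$ and no center on $U$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $y\in(X\smallsetminus U)(k)$. Choose regular parameters $t_1,\dots,t_n\in\Oc_{X,y}$ such that the boundary is $t_1\cdots t_r=0$. By Abhyankar's lemma, $(t_1,\dots,t_r)$ induces an isomorphism
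\[
\pi_1(U_{(y)})\cong\pi_1(\Gm^r)=\Zhat(1)^r\rtimes G_k .
\]
Let $F=k((t_n))\cdots((t_1))$, with its valuation of rank $n$. This is a test field, and $(t_1,\dots,t_n)$ identifies $G_F$ with $\pi_1(\Gm^n)$. The local inclusion $\widehat\Oc_{X,y}=k[[t_1,\dots,t_n]]\subset\Oc_F$ gives a point of $U_{(y)}(F)$ which is at infinity on $U$. The induced map $G_F\to\pi_1(U_{(y)})$ is the projection $\pi_1(\Gm^n)\to\pi_1(\Gm^r)$, which splits over $G_k$. So every section of $U_{(y)}$ lifts to $G_F$. Hence (1) implies (2). It also implies (3), by restricting the valuation of $F$ to $k(U)$. Lemma \ref{lem:minimal} shows that (2) implies (1).

Assume (3). The center $y$ of the valuation on $X$ is a rational boundary point. The image of $s$ lies, up to conjugacy, in the image $D$ of $\pi_1(U_{(y)})$. We have $D=Q\rtimes G_k$ for a quotient $Q$ of $\Zhat(1)^r$. By the theory of elementary divisors, $\Zhat(1)^r\to Q$ is a product of identity maps of $\bZ_\ell(1)$ and projections $\bZ_\ell(1)\to\mu_{\ell^a}$. By Kummer theory it is surjective on $H^1(k,-)$. So every section of $D\to G_k$ lifts to $\pi_1(U_{(y)})$, which gives (1).
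\end{proof}

In particular the set $C_U$ of \cite{CC} is the closure of $\Cval{U}$. We use this as its definition.

\subsection{Toroidal Compactifications}
A \emph{toroidal pair} $(B,W)$ is a noetherian $k$-scheme $B$ with a log regular fs log structure on its \'etale site, together with the open set $W$ where the log structure is trivial. A compactification $X$ of $U$ is \emph{toroidal} if $(X,U)$ is such a pair. Equivalently, $(X^s,U^s)$ is \'etale locally a toric variety with its open torus. Normal crossings compactifications are toroidal.

\begin{definition}
A \emph{germ} is a toroidal pair $(B,W)$ with $B$ henselian local of residue field $k$ and $W\ne B$. A point of $W$ over a test field $F$ is \emph{central} if it extends to a local morphism $\Spec\Oc_F\to B$. A $k$-morphism $W\to U$ is \emph{at infinity} if it sends all central points to points at infinity.
\end{definition}

For a germ, let $\Lambda=\Oc(W^s)^\times/\Oc(B^s)^\times$, and let $P\subset\Lambda$ consist of the classes of functions regular on $B^s$. Then $P$ is a sharp fs monoid generating the lattice $\Lambda\neq0$ \cite[Theorem 11.6]{Kat94}. The universal cover of $W^s$ is obtained by extracting roots of units, and
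\begin{equation}\label{eq:localpi}
\pi_1(W^s)=\Hom(\Lambda,\Zhat(1))
\end{equation}
by \cite[4.7 and Theorem 7.6]{Ill02}. The normalization of $B$ in a geometrically connected finite \'etale cover of $W$ is Kummer \'etale over $B$, and so defines another germ.

For a torus $\bT/k$, the set $\seck{\bT}=H^1(k,\pi_1(\bT^s))$ is an abelian group. The cosets of the subgroups $n\seck{\bT}$ form a basis of its topology. Let $\bT_0$ be the maximal split subtorus, and put
\[
\Sigma(\bT)=\kappa(\bT(k))+\im\bigl(\seck{\bT_0}\to\seck{\bT}\bigr).
\]

\begin{lemma}\label{lem:tori}
For every $n\geq1$ we have $\seck{\bT}=\kappa(\bT(k))+n\seck{\bT}$. In particular $\Sigma(\bT)$ is dense.
\end{lemma}

\begin{proof}
The degree $e$ of a splitting field kills $H^1(k,\bT)$. A section $s$ has classes $s_m\in H^1(k,\bT[m])$. The image of $s_n$ in $H^1(k,\bT)$ is $e$ times the image of $s_{ne}$, so it vanishes. Hence $s_n=\kappa(a)_n$ for some $a\in\bT(k)$, and $s-\kappa(a)$ is divisible by $n$.
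\end{proof}

Unlike a normal crossings germ, a general germ is modeled on a torsor under a torus, which may be nontrivial. We first show that a section trivializes it. The divisibility argument is familiar from torsors under abelian varieties \cite{HS09}.

\begin{lemma}\label{lem:germ}
Let $(B,W)$ be a germ with $\seck{W}\ne\varnothing$, and let $\bT$ be the torus with character group $\Lambda$. There is a morphism $\chi\colon W\to\bT$ inducing an isomorphism on $\pi_1$, such that each section in $\chi_*^{-1}\Sigma(\bT)$ lies in $x_*\seck{F}$ for some central point $x\in W(F)$.
\end{lemma}

\begin{proof}
Put $E=\Oc(W^s)^\times$ and consider the extension of $G_k$-modules
\[
1\to\Oc(B^s)^\times\to E\to\Lambda\to0 .
\]
The group $\Oc(B^s)^\times$ is the product of $k^{s\times}$ and the uniquely divisible group of principal units. So the class of $E$ lies in $\Ext^1_{G_k}(\Lambda,\Oc(B^s)^\times)=H^1(k,\bT)$.

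Let $E_n$ be the group of all $n$-th roots of elements of $E$ on the universal cover of $W$. A section of $W$ makes $E_n$ a discrete $G_k$-module containing $E$. The map $E_n\to\Lambda$, $u\mapsto[u^n]$, is surjective with kernel $\Oc(B^s)^\times$, and $E$ is the preimage of $n\Lambda$. So the class of $E$ is $n$ times the class of $E_n$. Since $H^1(k,\bT)$ has finite exponent, $E$ splits. An equivariant splitting $\Lambda\to E$ is a morphism $\chi\colon W\to\bT$. It induces an isomorphism on $\pi_1$ by \eqref{eq:localpi}.

Let $A=\Spec k^s[P]^{G_k}\supset\bT$, and let $o\in A(k)$ be the point fixed by $\bT$. Then $\chi$ extends to $B\to A$, the closed point maps to $o$, and $W$ is the preimage of $\bT$. Let $R$ be the completed local ring of $B$. By Kato's structure theorem \cite[Theorem 3.2]{Kat94},
\[
R\cong\widehat\Oc_{A,o}[[z_1,\dots,z_d]],
\]
where the $z_i$ lift regular parameters of the regular ring $R/\fm_oR$. (This may be checked over a splitting field of $\bT$.)

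Choose a cocharacter that is positive on $P\smallsetminus\{0\}$. Summing its conjugates and dividing by an integer, we obtain a primitive cocharacter $\nu_1$ of $\bT_0$ with the same property. Extend it to a basis $\nu_1,\dots,\nu_r$ of the cocharacters of $\bT_0$. Put $F_1=k((t_r))\cdots((t_2))$ and $F=F_1((t_1))$. For $a\in\bT(k)$ let
\[
x_a=a\cdot\nu_1(t_1)\cdots\nu_r(t_r)\in\bT(F).
\]
This point maps $\fm_o$ into $t_1F_1[[t_1]]$. Sending the $z_i$ to zero, we extend it to a local homomorphism $R\to k+t_1F_1[[t_1]]\subset\Oc_F$. So $x_a$ lifts to a central point of $W$. Finally, $x_1$ induces an isomorphism $G_F\cong\pi_1(\bT_0)$. Hence $(x_a)_*\seck{F}=\kappa(a)+\im\seck{\bT_0}$, and these sets cover $\Sigma(\bT)$.
\end{proof}

\begin{theorem}\label{thm:toroidal}
If $(B,W)$ is a germ and $W\to U$ is at infinity, then $\seck{W}$ maps into $C_U$. In particular, $\Cval{U}\subset C_{U,X}\subset C_U$ for every toroidal compactification $X$.
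\end{theorem}

\begin{proof}
By Lemmas \ref{lem:tori} and \ref{lem:germ}, a dense subset of $\seck{W}$ maps into $\Cval{U}$. For the second claim, apply this to the maps $U_{(y)}\to U$ and use Lemma \ref{lem:minimal}.
\end{proof}

\subsection{The Role of the Closure}

\begin{theorem}\label{thm:closure}\leavevmode
\begin{enumerate}
\item The following conditions on $k$ are equivalent:
\begin{enumerate}
\item $C_{U,X}=\Cval{U}$ for all $U$ and all toroidal $X$;
\item for all $U$, the set $C_{U,X}$ is the same for all normal crossings $X$;
\item $\widehat{L^\times}=L^\times\cdot\widehat{k^\times}$ for all finite extensions $L/k$.
\end{enumerate}
\item If $k$ is $p$-adic, then $\Cval{U}$ is closed. Hence $C_{U,X}=C_U$ for all toroidal $X$.
\item If $k$ is finitely generated, then $C_{U,X}\ne\Cval{U}$ for some two-dimensional hyperbolic polycurve $U$ and some normal crossings compactification $X$.
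\end{enumerate}
\end{theorem}

\begin{proof}
(1) Clearly (a) implies (b). Let $\bT=\Res_{L/k}\Gm$, so that $\seck{\bT}=\widehat{L^\times}$. For a test field $F$, the field $L\otimes_kF$ is unramified over $F$ with residue field $L$. So $\bT(F)$ is generated by $L^\times$, $F^\times$ and the divisible group of principal units. The section $x_*\sigma$ is the pullback along $\sigma$ of the Kummer class of $x$, so it is multiplicative in $x$. Therefore
\begin{equation}\label{eq:weil}
x_*\seck{F}\subset L^\times\cdot\widehat{k^\times}\qquad\text{for all }x\in\bT(F).
\end{equation}
On the other hand, $\Res_{L/k}\bP^1$ is a normal crossings compactification of $\bT$, and $\pi_1(\bT_{(0)})\cong\pi_1(\bT)$ by \eqref{eq:localpi}. If (b) holds, Theorem \ref{thm:snc} gives $\Cval{\bT}=\widehat{L^\times}$, and (c) follows.

Assume (c). Let $\bT$ be any torus, split by an extension $L/k$ of degree $n$. Multiplication by $n$ on $\bT$ factors through the norm map $\bT'=\Res_{L/k}\bT_L\to\bT$. By (c) we have $\seck{\bT'}=\Sigma(\bT')$, so $n\seck{\bT}\subset\Sigma(\bT)$. Lemma \ref{lem:tori} gives $\seck{\bT}=\Sigma(\bT)$, and Lemma \ref{lem:germ} gives (a).

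(2) Let $s\in C_U$, and let $(U_i)$ be a cofinal tower of neighborhoods of $s$. Fix a compactification $X$ with boundary $D$, and a metric on the compact space $X(k)$. Choose smooth compactifications $X_i$ of $U_i$ mapping to $X$. By Remark \ref{rem:test}, $U_i$ has a point over a test field whose image in $U$ is at infinity. Its center is a point of $X_i(k)$ above $D(k)$. By the implicit function theorem $U_i(k)$ is dense in $X_i(k)$. So we can choose $x_i\in U_i(k)$ whose image is within $1/i$ of $D(k)$.

Let $F$ be the ultrapower of $k$ for a nonprincipal ultrafilter on the indices. The classes of bounded sequences form a valuation ring $\Oc_F\supset k$. Its residue field is $k$, by local compactness. It is henselian, since it is a coarsening of the ultrapower of the $p$-adic valuation. Its value group is divisible, since $k^\times/k^{\times n}$ is finite for each $n$. So $F$ is a test field with $G_F=G_k$.

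The sequence $(x_i)$ defines a point $x\in U(F)$ with center in $D(k)$, together with compatible lifts to all $U_j$. The image of $G_F\to\pi_1(U)$ therefore lies in $\bigcap_j\pi_1(U_j)=s(G_k)$. Thus $s\in\Cval{U}$.

(3) Choose inequivalent discrete valuations $v,v'$ of $k$, with $v$ of odd residue characteristic. Choose $d\in k$ with $v(d-1)>0$ and $v'(d)=1$. Then $L=k(\sqrt d)$ is a quadratic extension in which $v$ has two prolongations $w_1,w_2$. The surjection $w_1-w_2\colon\widehat{L^\times}\to\Zhat$ maps $L^\times\cdot\widehat{k^\times}$ into $\bZ$. So $L^\times\cdot\widehat{k^\times}\neq\widehat{L^\times}$.

Put $t=x^2-dy^2$ and
\[
U=\{(x,y)\in\bA^2: t\ne0,1,\ x\neq1\}\subset\bT=\Res_{L/k}\Gm .
\]
The map $t\colon U\to\bP^1\smallsetminus\{0,1,\infty\}$ is a family of conics with four punctures, so $U$ is a hyperbolic polycurve. Blowing up $\bP^2$ away from the origin gives a normal crossings compactification $X$ with $U_{(0)}=\bT_{(0)}$. Hence $C_{U,X}$ surjects onto $\seck{\bT}$. By \eqref{eq:weil}, $\Cval{U}$ does not.
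\end{proof}

\subsection{Two Counterexamples}\label{sec:examples}

\begin{example}
Smoothness of $X$ alone does not imply $C_{U,X}\subset C_U$. Let $k=\bQ$, let $q=x_1^2+x_2^2+x_3^2$, and let $U=\bA^3\smallsetminus\{q=0\}\subset X=\bP^3$. Over $\mathbb C$, the map $q\colon U\to\Gm$ is a fiber bundle whose fiber has the homotopy type of the $2$-sphere. Since $U$ is a cone, $q$ induces an isomorphism $\pi_1(U_{(0)})\cong\pi_1(\Gm)$. So some $s\in C_{U,X}$ satisfies $q_*s=\kappa(-1)$. The cover $w^2=-q$ is a neighborhood of $s$. It has no point over a test field, because $w^2+q$ is anisotropic over $\bQ$. By Remark \ref{rem:test}, $s\notin C_U$.
\end{example}

\begin{example}\label{ex:charp}
Let $k=\bF_5$ and $U=\bA^2$, with coordinates $x,z$. We show that the snc compactifications $\bP^2$ and $\bP^1\times\bP^1$ give different closures. The Fermat quartic $a^4+b^4+c^4=0$ has no $k$-point. Like every smooth projective curve in positive characteristic, it has a finite map to $\bP^1$ that restricts to an \'etale cover $V\to\bA^1$ \cite{Ked05}. The sections $s$ such that $z_*s$ lifts to $V$ form an open set. It misses $C_{U,\bP^1\times\bP^1}$, whose elements project to rational or cuspidal sections of $\bA^1$.

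On the other hand, $V$ has a section because $G_k=\Zhat$. For the same reason its image lifts along the surjection $G_K\to\pi_1(\bA^1)$, where $K=k(z)((1/x))$. The point $(x,z)\in U(K)$ specializes to the rational point $[1:0:0]$ of $\bP^2$. So our open set meets $C_{U,\bP^2}$.
\end{example}

\section{Galois Actions on Covers of Stable Curves}

\subsection{Admissible Covers}
Let $C$ be a stable marked curve over $k^s$. By a \emph{component} we mean the normalization $C_v$ of an irreducible component. Removing the marked points and the branches of the nodes leaves a hyperbolic curve $C_v^\circ$. Let $\Gamma(C)$ be the graph whose vertices are the components and the nodes, and whose edges are the branches. Each branch is oriented from its node to its component.

Let $\Delta$ be the admissible fundamental group of $C$, that is, the geometric part of its logarithmic fundamental group. It is finitely generated and does not change under extension of $k^s$. An open subgroup $N\subset\Delta$ gives a stable marked curve $C_N$ with admissible fundamental group $N$. The finite map $C_N\to C$ takes components to components and nodes to nodes. If $N$ is normal, then $\Gamma(C_N)/\Delta=\Gamma(C)$. We use two standard facts \cite[Proposition 2.5 and Example 2.10]{Moc06}.
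\begin{enumerate}
\item[(A1)] Every connected finite \'etale cover of $C$ is one of the $C_N$.
\item[(A2)] The maps $\pi_1(C_v^\circ)\to\Delta$ are injective, and so are the induced maps of maximal pro-$\ell$ quotients.
\end{enumerate}
The pro-$\ell$ part of (A2) also holds in characteristic $p\neq\ell$. Put $\widetilde C=\varprojlim C_N$. Its components and nodes are the compatible systems of components and nodes of the $C_N$.

\begin{definition}
A \emph{Galois action} on $\widetilde C$ is an action of $G_k$ that lifts its action on $k^s$, normalizes $\Delta$ and acts continuously on it. We require that, for each characteristic open $N\subset\Delta$, the action on the marked curve $C_N$ comes from a model over $k$.
\end{definition}

A Galois action can be base changed along any extension of $k$. It is also a Galois action with respect to each such $C_N$.

\begin{theorem}\label{thm:fixed}
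Let $k$ be $p$-adic or finitely generated. Every Galois action on $\widetilde C$ stabilizes a component or a node of $\widetilde C$.
\end{theorem}

The proof occupies the remainder of this section. It needs one lemma on graphs and one on $p$-adic curves.

\subsection{Towers of Graphs}
Let $\cdots\to\Gamma_2\to\Gamma_1$ be a tower of finite connected oriented graphs, with surjective maps taking edges to edges. Let $V$ and $E$ be the inverse limits of the vertex sets $V_i$ and the edge sets $E_i$. For a torsion abelian group $M$, call the tower \emph{$M$-acyclic} if $\varinjlim H^1(\Gamma_i,M)=0$. Equivalently, the sequence of groups of locally constant functions
\begin{equation}\label{eq:tree}
0\to M\to\mathcal C(V,M)\to\mathcal C(E,M)\to0
\end{equation}
is exact.

A finite covering graph of $\Gamma(C_N)$ is the graph of a finite \'etale cover of $C_N$. By (A1), a tower $\Gamma(C_{N_i})$ is therefore $\bQ/\bZ$-acyclic if the $N_i$ are cofinal in $\Delta$. It is $M$-acyclic for all $\ell$-primary $M$ if the $N_i$ are cofinal among the open normal subgroups of $\ell$-power index in a fixed $N$.

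The following facts belong to the theory of profinite trees \cite{ZM88,Rib17}. We include proofs in the form that we need.

\begin{lemma}\label{lem:graphs}
Let a profinite group $H$ act continuously and compatibly on the $\Gamma_i$.
\begin{enumerate}
\item If the tower is $M$-acyclic, then $\varinjlim H^1(\Gamma_i/H,M)$ is naturally the group of continuous homomorphisms $H\to M$ that vanish on the stabilizer of every $v\in V$.
\item If the tower is $\bF_\ell$-acyclic, $H$ is pro-$\ell$, and $v,w\in V^H$, then for each $i$ the images $v_i,w_i$ are joined by a path in the fixed graph $\Gamma_i^H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The limit is the cokernel of $\mathcal C(V,M)^H\to\mathcal C(E,M)^H$. By \eqref{eq:tree}, this is the group of $\psi\in\Hom(H,M)$ for which some $\phi\in\mathcal C(V,M)$ satisfies $\phi(hv)-\phi(v)=\psi(h)$ identically. Such a $\psi$ vanishes on stabilizers. Conversely, suppose that $\psi$ vanishes on stabilizers. Then the finite group $H/\ker\psi$ acts freely on the profinite set $V/\ker\psi$. Choose an open and closed fundamental domain, and put $\phi(hv)=\psi(h)$ for $v$ in it.

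(2) Dualizing \eqref{eq:tree} gives a unique $c\in\varprojlim\bF_\ell[E_i]$ with $\partial c=w-v$. By uniqueness $c$ is $H$-invariant. Let $c_i'$ be the part of $c_i$ supported on fixed edges. At a fixed vertex the remaining edges form orbits of size divisible by $\ell$, on which $c_i$ is constant. Hence $\partial c_i'=w_i-v_i$, so $v_i$ and $w_i$ lie in the same connected component of $\Gamma_i^H$.
\end{proof}

\subsection{Separating Cusps}

\begin{lemma}\label{lem:separate}
Let $k$ be $p$-adic with maximal unramified extension $k^{\mathrm{nr}}$, let $\ell\ne p$ be a prime, and let $Y$ be a hyperbolic curve over $k^s$. There is a connected finite \'etale cover $Z\to Y$ with the following property. Let $a,b$ be cusps of $Z$ above different cusps of $Y$, and take any model of $(Z,a,b)$ over a finite extension $L$ of $k^{\mathrm{nr}}$. Then $a$ and $b$ define non-conjugate sections of the geometrically pro-$\ell$ fundamental group of $Z\cup\{a,b\}$ over $L$.
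\end{lemma}

\begin{proof}
We may assume that $Y$ has at least two cusps, and then, after passing to a cover, at least three. All stable models below are marked by the cusps.

\emph{Step 1.} Let $Y_1\to Y$ be the cover with group $H_1(Y,\bF_p)$. We claim that cusps $a,b$ of $Y_1$ above different cusps of $Y$ specialize to different components of the stable reduction.

As $Y$ has at least three cusps, the stabilizers of $a$ and $b$ are distinct groups of order $p$. Let $h$ generate the stabilizer of $a$. It acts on the stable model, over the ring of integers $\Oc$ of some $p$-adic field. Write the completed local ring at the specialization of $a$ as $\Oc[[t]]$, with $t(a)=0$. Then
\[
h^*t-t=t\,g(t),\qquad g(0)=\zeta-1,
\]
where $\zeta$ is a primitive $p$-th root of unity. So $g(0)$ is a nonzero nonunit. If $g$ had nonzero reduction, then by Weierstrass preparation it would have a root $t_0\neq0$ in the open unit disk. This root would be a fixed point of $h$, hence a second cusp with the same specialization as $a$, which is impossible. So $g$ reduces to zero, and $h$ acts trivially on the component through $a$. It therefore fixes every cusp specializing to that component. Since $hb\ne b$, the claim follows.

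\emph{Step 2.} The pro-$\ell$ fundamental group of $Y_1$ is the pro-$\ell$ admissible fundamental group of its stable reduction. By (A2), there is a Galois cover $Z\to Y_1$ of $\ell$-power degree in which every component of the stable reduction has non-abelian stabilizer. Stabilizers of cusps are cyclic, so a component that carries one cusp carries at least two. Components map onto components, so the conclusion of Step 1 holds for $Z$ as well.

\emph{Step 3.} Let $a,b,L$ be as in the statement. We may enlarge $L$, so we assume that all cusps are rational and that $Z$ has stable reduction over $\Oc_L$. Let $\cZ$ be the minimal desingularization of the stable model, and regard the cusps as disjoint sections of $\cZ$. By Step 2, the sections $a$ and $b$ meet different components. Moreover, there are cusps $c\neq a$ and $d\ne b$ meeting the same components as $a$ and $b$ respectively.

The intersection form on vertical divisors is negative semidefinite, with radical spanned by the special fiber. So there are $m\geq1$ and a vertical divisor $\Phi$ such that $D=m(c-d)+\Phi$ has degree zero on every component. Since $c$ and $d$ meet different components, $\Phi$ is not in the radical. From $D\cdot\Phi=0$ we get $m(\Phi\cdot c-\Phi\cdot d)=-\Phi^2>0$. Therefore
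\[
D\cdot a=\Phi\cdot c\ \neq\ \Phi\cdot d=D\cdot b .
\]
Choose $n$ such that these two integers differ modulo $\ell^n$.

The line bundle $\Oc(D)$ is a point of the semiabelian scheme $\Pic^0_{\cZ/\Oc_L}$ \cite[\S\S9.2, 9.4]{BLR}. Since $\Oc_L$ is strictly henselian and $\ell$ is invertible, $\Oc(D)$ is the $\ell^n$-th power of a line bundle. The $\ell^n$-th roots of the rational section $1$ of $\Oc(D)$ then form a $\mu_{\ell^n}$-torsor on $Z\cup\{a,b\}$. Its fibers at $a$ and $b$ have classes in $L^\times/L^{\times\ell^n}$ of valuations $D\cdot a$ and $D\cdot b$ modulo $\ell^n$. These classes differ, so the two sections are not conjugate.
\end{proof}

\subsection{Proof of the Fixed Point Theorem}
An inverse limit of nonempty finite sets is nonempty. So it suffices to find a fixed vertex in $\Gamma(C_N)$ for each characteristic open $N$. Replacing $C$ by $C_N$, we need only show that $G_k$ fixes a vertex of $\Gamma=\Gamma(C)$.

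\begin{proof}[Proof of Theorem \ref{thm:fixed} for $p$-adic $k$]
Fix $\ell\neq p$. For each component $v$ of $C$, let $Z_v\to C_v^\circ$ be given by Lemma \ref{lem:separate}. By (A2), there is a characteristic open $N\subset\Delta$ such that, for every $v$, each component of $C_N$ above $v$ dominates $Z_v$. Let $\Pi$ be the maximal pro-$\ell$ quotient of $N$, and let $N_i\subset N$ be the preimages of the terms of its Frattini series. We work with the tower $\Gamma_i=\Gamma(C_{N_i})$, on which $G_k$ acts.

\emph{Step 1. An open subgroup of inertia acts through $\bZ_\ell(1)$.} Let $G_0\subset G_k$ be the open normal subgroup acting trivially on $\Gamma(C_N)$ and on the Frattini quotient of $\Pi$. It acts on $\Pi$ through a pro-$\ell$ group. The kernel of that action commutes with $\Pi$ on $\Gamma_i$ and preserves each $\Pi$-orbit. The automorphism group of a finite transitive $\Pi$-set is an $\ell$-group. Hence $G_0$ acts on the tower through a pro-$\ell$ group. Its inertia subgroup $I_0$ therefore acts through its maximal pro-$\ell$ quotient $A\cong\bZ_\ell(1)$.

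\emph{Step 2. An open subgroup of $A$ fixes a point of $V$.} Otherwise $A$ acts freely on $V$. Lemma \ref{lem:graphs}(1) then gives a $G_k$-equivariant isomorphism
\[
\varinjlim H^1(\Gamma_i/A,\bQ_\ell/\bZ_\ell)\cong\Hom(A,\bQ_\ell/\bZ_\ell)=\bQ_\ell/\bZ_\ell(-1).
\]
Each term on the left is divisible, so one of them surjects onto the right side. But $G_k$ acts on that term through a finite group, while the $\ell$-adic cyclotomic character has infinite image. This is a contradiction.

Fix an open subgroup $A'\subset A$ with $V^{A'}\neq\varnothing$. It is characteristic in $A$, so $G_k$ preserves $V^{A'}$.

\emph{Step 3. Two edges $e,e'\in E^{A'}$ on the same component have the same image in $\Gamma$.} The preimage of $A'$ in $I_0$ is $G_L$ for a finite extension $L/k^{\mathrm{nr}}$. Let $v$ be the image in $\Gamma$ of the common component, and let $Y'$ be the hyperbolic curve attached to its image in $C_N$. By (A2), the common component is the compactified maximal pro-$\ell$ cover of $Y'$. The action of $G_L$ gives a model of $Y'$ over $L$ and a section of its geometrically pro-$\ell$ fundamental group. This section lies in the decomposition groups of both cusps $e$ and $e'$.

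Suppose that $e$ and $e'$ have different images in $\Gamma$. Their images $a',b'$ are then distinct $L$-rational cusps of $Y'$. After we fill in these two cusps, our section becomes both the section of $a'$ and the section of $b'$. Enlarge $L$ so that $Y'\to Z_v$ is defined over it, and push forward along this map. The result contradicts Lemma \ref{lem:separate}.

\emph{Step 4.} Consider the pairs of edges of $\Gamma_i^{A'}$ that lie on the same component and have different images in $\Gamma$. These pairs form an inverse system of finite sets, with empty limit by Step 3. So for some $i$ there is no such pair. A path in $\Gamma_i^{A'}$ alternates between nodes and components, so all nodes on it have the same image in $\Gamma$. By Lemma \ref{lem:graphs}(2), all nodes in $V^{A'}$ have the same image in $\Gamma$. If $V^{A'}$ contains a node, this common image is fixed by $G_k$.

If $V^{A'}$ contains no node, then for large $j$ the graph $\Gamma_j^{A'}$ contains no node, and hence no edge. By Lemma \ref{lem:graphs}(2), $V^{A'}$ is a single point. Its image in $\Gamma$ is fixed by $G_k$.
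\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed} for finitely generated $k$]
We now use the tower $\Gamma_i=\Gamma(C_{N_i})$ for a cofinal sequence of characteristic open subgroups $N_i\subset\Delta$. We first show that each $g\in G_k$ fixes a point of $V$.

Fix $i$, and let $G_k$ act on $\Gamma_i$ through the finite group $\Gal(L/k)$. Spread $L/k$ out to a Galois \'etale cover of an integral smooth $\bZ$-scheme with function field $k$. By Chebotarev's theorem \cite{Ser65}, the image of $g$ is a Frobenius element at some closed point, say with residue field $\bF_q$. Lift this point to the Witt ring of $\bF_q$, choosing the values of \'etale coordinates to be algebraically independent over $\bQ$. This embeds $k$ in a $p$-adic field $k'$ such that the image of $G_{k'}$ in $\Gal(L/k)$ contains a conjugate of $g$. By the $p$-adic case, $g$ fixes a vertex of $\Gamma_i$. As this holds for all $i$, it fixes a point of $V$.

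Let $H$ be the kernel of the action of $G_k$ on $\Gamma$. We have shown that $H$ is the union of its vertex stabilizers. By Lemma \ref{lem:graphs}(1), the tower $\Gamma_i/H$ is $\bQ/\bZ$-acyclic. By Pontryagin duality, this says that $\varprojlim\Gamma_i/H$ is a profinite tree. A finite group acting on a profinite tree fixes a vertex, by a theorem of Zalesskii and Mel'nikov \cite[Theorem 2.10]{ZM88}; see also \cite[Theorem 4.1.8]{Rib17}. Apply this to $G_k/H$ and project the fixed vertex to $\Gamma$.
\end{proof}

\section{Cuspidal Sections of Hyperbolic Polycurves}

\subsection{Curves over Germs}
We recall two facts from logarithmic geometry. A stable marked curve over a base is marked by a finite \'etale divisor.

\begin{lemma}\label{lem:extend}
Let $(B,W)$ be a germ, $Y\to W$ a relative hyperbolic curve, and $\sigma$ a section of $W$. There is a neighborhood $W_1$ of $\sigma$ such that $Y\times_WW_1$ extends to a stable marked curve over the normalization $B_1$ of $B$ in $W_1$.
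\end{lemma}

\begin{proof}
We use Mochizuki's extension theorem \cite[Theorem A]{Moc99} in the following form. Let a family of smooth pointed hyperbolic curves be given over the interior of a strictly henselian log regular $\bQ$-scheme. If it has stable reduction at the generic points of the boundary, then it extends to a stable curve after a finite Kummer \'etale base change.

Extracting $n$-th roots of all units of $W^s$ gives a cover with ramification index $n$ along each boundary divisor. For suitable $n$ it splits the cusps of $Y$ and, as the residue characteristic is zero, achieves stable reduction in codimension one. So the family extends over the normalization of $B^s$ in some finite \'etale cover of $W^s$. Choose $W_1$ such that $W_1^s$ dominates this cover. A stable extension over a normal base is unique and canonically polarized. Hence it descends from $B_1^s$ to $B_1$.
\end{proof}

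\begin{lemma}\label{lem:stable}
Let $(B,W)$ be a germ, and let $\cY\to B$ be a stable marked curve that is smooth over $W$. Let $Y\subset\cY_W$ be the complement of the marked divisor, and let $C$ be the geometric closed fiber.
\begin{enumerate}
\item The pair $(\cY,Y)$ is toroidal.
\item The kernel of $\pi_1(Y)\to\pi_1(W)$ is the admissible fundamental group $\Delta$ of $C$. The normalization of $\cY$ in the universal cover of $Y$ has reduced closed fiber $\widetilde C$.
\item For a rational point $y$ of the closed fiber, the map $\pi_1(Y_{(y)})\to\pi_1(Y)$ is injective. Its image is the stabilizer of a point of $\widetilde C$ above $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
\'Etale locally at a node, $\cY$ is given by $uv=f$ with $f$ invertible on $W$. So $\cY$ is log smooth over $B$, and (1) follows from \cite[Theorem 8.2]{Kat94}.

By log purity \cite[Theorem 7.6]{Ill02}, normalization identifies finite \'etale covers of $Y$ with Kummer \'etale covers of $\cY$. Since $\cY$ is proper over a henselian base, restriction identifies these with Kummer \'etale covers of the closed fiber \cite[\S1.1]{Lep}. The same holds for $W$ and the closed point of $B$. In the limit over all covers of $W$ we obtain the geometric Kummer \'etale covers of the closed fiber, which are the admissible covers of $C$. This gives (2).

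In (3), the image is a decomposition group by the definition of the henselization. By \eqref{eq:localpi}, the kernel of $\pi_1(Y_{(y)})\to\pi_1(W)$ is $\Zhat(1)$ if $y$ is a node or a marked point, and is trivial otherwise. In the first case its image in $\Delta$ contains a cuspidal inertia group of some $\pi_1(C_v^\circ)$, which is isomorphic to $\Zhat$ by (A2). So this kernel injects into $\pi_1(Y)$, and (3) follows.
\end{proof}

\begin{proposition}\label{prop:step}
Let $k$ be $p$-adic or finitely generated, and assume the section conjecture over $k$. Let $(B,W)$ be a germ, $Y\to W$ a relative hyperbolic curve, and $s\in\seck{Y}$. Then there are a germ $(B',W')$, a local morphism $B'\to B$ and a morphism $W'\to Y$ over $B$ such that $s$ comes from $\seck{W'}$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:extend} to the projection of $s$. The section $s$ lifts to $Y\times_WW_1$, so we may assume that we are in the situation of Lemma \ref{lem:stable}. Then $G_k$ acts on $\widetilde C$ through $s$. Every function on $\widetilde C$ has open stabilizer, so this is a Galois action by Galois descent. By Theorem \ref{thm:fixed}, it stabilizes a node or a component.

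Suppose that it stabilizes a component, lying above $C_v$. By (A2), this component is the compactified universal cover of $C_v^\circ$. The action of $G_k$ defines a model of $C_v^\circ$ over $k$ and a section of its fundamental group. By the section conjecture, $G_k$ fixes a closed point of the component.

In either case $s(G_k)$ fixes a closed point of $\widetilde C$. Its image $y\in\cY$ is rational. By Lemma \ref{lem:stable}, we can take $(B',W')=(\cY_{(y)},Y_{(y)})$.
\end{proof}

\subsection{The Section Conjecture for Polycurves}

\begin{lemma}\label{lem:disjoint}
Let $k$ be $p$-adic or finitely generated, and let $U/k$ be a hyperbolic polycurve. Then $U(k)\amalg C_U\to\seck{U}$ is injective.
\end{lemma}

\begin{proof}
We first check that $\Cval{U}\subset C_{U,f}$, by induction on the dimension as in \cite[Proposition 4.12]{CC}. Let $U\to S$ be the first map of a parameterization, and let $x\in U(F)$ be at infinity. If its image in $S$ is at infinity, we are done by induction. Otherwise that image has a center $b\in S(k)$. Then $x$ has a center $y$ on the relative compactification of $U\to S$, and $y$ is a cusp of $U_b$. By \eqref{eq:localpi} we have $\pi_1((U_b)_{(y)})\cong\pi_1(U_{(y)})$. So the sections given by $x$ come from cuspidal sections of $U_b$.

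For $p$-adic $k$, the lemma now follows from Theorem \ref{thm:closure}(2) and Proposition \ref{prop:CC}. If $k$ is finitely generated, embed it in a $p$-adic field $k'$. Base change of sections is continuous, and it sends $C_{U,X}$ into $C_{U_{k'},X_{k'}}$ for an snc compactification $X$. So it sends $C_U$ into $C_{U_{k'}}$, and the lemma follows from the $p$-adic case.
\end{proof}

\begin{theorem}\label{thm:polycurves}
Let $k$ be $p$-adic or finitely generated. The following are equivalent, where $U$ ranges over the hyperbolic polycurves over $k$ and $f$ over their parameterizations.
\begin{enumerate}
\item The section conjecture holds over $k$.
\item The map $U(k)\amalg C_U\to\seck{U}$ is always bijective.
\item We always have $C_U=C_{U,f}$.
\item We always have $C_U=\overline{C_{U,f}}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). We show by induction on $\dim U$ that every $s\in\seck{U}$ comes either from a rational point, or from a germ $(B,W)$ through a morphism $W\to U$ at infinity. This is trivial in dimension zero. In general, let $U\to S$ be the first map of a parameterization, and let $\overline s$ be the image of $s$ in $\seck{S}$.

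Suppose that $\overline s=\kappa(b)$. By \eqref{eq:cartesian}, $s$ comes from a section of $U_b$. By (1), that section comes from a rational point or from the germ at a rational cusp. In the second case the map from the germ to $U$ is at infinity, because $U_b$ is closed in $U$.

Otherwise $\overline s$ comes from a germ $(B,W)$ with $W\to S$ at infinity. By \eqref{eq:cartesian}, $s$ comes from $Y=U\times_SW$. Let $(B',W')$ be given by Proposition \ref{prop:step}. A central point of $W'$ maps to a central point of $W$, and hence to a point at infinity of $S$. So $W'\to U$ is at infinity. This completes the induction.

Theorem \ref{thm:toroidal} now shows that the map in (2) is surjective, and Lemma \ref{lem:disjoint} shows that it is injective. Thus (1) implies (2). Comparing with Proposition \ref{prop:CC}, we see that (1) also implies (3). Since $C_U$ is closed, (3) implies (4).

Finally, let $s$ be a section of a hyperbolic curve $Y$, and let $Y'$ be a neighborhood of $s$. If (2) holds, then $Y'$ has a point over a test field by Remark \ref{rem:test}. If (4) holds, put $S=\bP^1\smallsetminus\{0,1,\infty\}$ and choose a cuspidal section $c$ of $S$. Parameterize $U=S\times Y$ by the projection to $S$. Then $(c,s)\in C_{U,f}\subset C_U$. Its neighborhood $S\times Y'$ therefore has a point over a test field, and so does $Y'$. In both cases the center of this point is a rational point on the compactification of $Y'$. Lemma \ref{lem:curves}(2) gives (1).
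\end{proof}

\begin{corollary}\label{cor:padic}
Let $k$ be a $p$-adic field. Assume \cite[Theorem 1.1]{OAI}, that is, the bijectivity of $\kappa$ for smooth proper curves of genus at least two over $k$. Then for every hyperbolic polycurve $U/k$, every parameterization $f$ and every toroidal compactification $X$,
\[
C_{U,X}=C_{U,f}=\seck{U}\smallsetminus\kappa(U(k)).
\]
For example, every section of $M_{0,n}$ comes from a $k$-point of $\overline M_{0,n}$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:curves}(2), the section conjecture holds over $k$. Apply Theorems \ref{thm:polycurves} and \ref{thm:closure}(2).
\end{proof}

\begin{remark}
Over a finitely generated field, $C_U$ cannot be replaced by $\Cval{U}$ in Theorem \ref{thm:polycurves}(2). Indeed, Theorem \ref{thm:closure}(3) gives a section in $C_U\smallsetminus\Cval{U}$, and by Lemma \ref{lem:disjoint} it does not come from a rational point. So over such fields the closure taken in \cite{CC} is needed to state the section conjecture with an snc compactification.
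\end{remark}

\begin{thebibliography}{Moc06}

\bibitem[BLR]{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[CC]{CC} M.~Carlson and D.~Corwin, \emph{Cuspidal sections for varieties of arbitrary dimension}, arXiv preprint, November 2026.

\bibitem[CS]{CS} D.~Corwin and T.~Schlank, \emph{Brauer and \'etale homotopy obstructions to rational points on open covers}, arXiv:2006.11699.

\bibitem[Gro83]{Gro83} A.~Grothendieck, \emph{Letter to G.~Faltings} (1983), in: Geometric Galois actions 1, London Math. Soc. Lecture Note Ser. 242, 1997.

\bibitem[HS09]{HS09} D.~Harari and T.~Szamuely, \emph{Galois sections for abelianized fundamental groups}, Math. Ann. 344 (2009), 779--800.

\bibitem[Hos14]{Hos14} Y.~Hoshi, \emph{The Grothendieck conjecture for hyperbolic polycurves of lower dimension}, J. Math. Sci. Univ. Tokyo 21 (2014), 153--219.

\bibitem[HM]{HM} Y.~Hoshi and S.~Mochizuki, \emph{Topics surrounding the combinatorial anabelian geometry of hyperbolic curves IV: discreteness and sections}, Nagoya Math. J. (2024).

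\bibitem[Ill02]{Ill02} L.~Illusie, \emph{An overview of the work of K.~Fujiwara, K.~Kato, and C.~Nakayama on logarithmic \'etale cohomology}, Ast\'erisque 279 (2002), 271--322.

\bibitem[Kat94]{Kat94} K.~Kato, \emph{Toric singularities}, Amer. J. Math. 116 (1994), 1073--1099.

\bibitem[Ked05]{Ked05} K.~Kedlaya, \emph{More \'etale covers of affine spaces in positive characteristic}, J. Algebraic Geom. 14 (2005), 187--192.

\bibitem[Koe05]{Koe05} J.~Koenigsmann, \emph{On the `section conjecture' in anabelian geometry}, J. reine angew. Math. 588 (2005), 221--235.

\bibitem[Lep]{Lep} E.~Lepage, \emph{Coverings in $p$-adic analytic geometry and log covers I: cospecialization of the $(p')$-tempered fundamental group for a family of curves}, arXiv:0909.2805.

\bibitem[Moc99]{Moc99} S.~Mochizuki, \emph{Extending families of curves over log regular schemes}, J. reine angew. Math. 511 (1999), 43--71.

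\bibitem[Moc06]{Moc06} S.~Mochizuki, \emph{Semi-graphs of anabelioids}, Publ. Res. Inst. Math. Sci. 42 (2006), 221--322.

\bibitem[OAI]{OAI} OpenAI, \emph{The $p$-adic section conjecture}, preprint, 2026, \url{https://github.com/openai/math}.

\bibitem[PS17]{PS17} F.~Pop and J.~Stix, \emph{Arithmetic in the fundamental group of a $p$-adic curve. On the $p$-adic section conjecture for curves}, J. reine angew. Math. 725 (2017), 1--40.

\bibitem[Rib17]{Rib17} L.~Ribes, \emph{Profinite graphs and groups}, Springer, 2017.

\bibitem[Ser65]{Ser65} J.-P.~Serre, \emph{Zeta and $L$ functions}, in: Arithmetical algebraic geometry, Harper \& Row, 1965, 82--92.

\bibitem[Sti13a]{Sti13a} J.~Stix, \emph{Rational points and arithmetic of fundamental groups}, Lecture Notes in Math. 2054, Springer, 2013.

\bibitem[Sti13b]{Sti13b} J.~Stix, \emph{Birational $p$-adic Galois sections in higher dimensions}, Israel J. Math. 198 (2013), 49--61.

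\bibitem[Tam04]{Tam04} A.~Tamagawa, \emph{Resolution of nonsingularities of families of curves}, Publ. Res. Inst. Math. Sci. 40 (2004), 1291--1336.

\bibitem[ZM88]{ZM88} P.~A.~Zalesskii and O.~V.~Mel'nikov, \emph{Subgroups of profinite groups acting on trees}, Mat. Sb. 135 (1988); English translation in Math. USSR-Sb. 63 (1989), 405--424.

\end{thebibliography}

\end{document}
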